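\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prob}[theo]{Problem}
\newtheorem{claim}{Claim}

\title{Counting Hamiltonian cycles in locally planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alahmadi, Aldred, and Thomassen [\textit{J. Combin. Theory Ser. B, 2020}] proved that $5$-connected triangulations of the plane and of the projective plane have exponentially many Hamiltonian cycles. For $5$-connected triangulations of large face-width on an arbitrary surface they obtained exponentially many cycles, but not Hamiltonian ones. We prove the Hamiltonian statement, and we do not need the faces to be triangles. There is an absolute constant $c>0$ such that every $5$-connected $n$-vertex graph embedded in a surface of Euler genus $g\ge 1$, with face-width sufficiently large in terms of $g$, has at least $2^{cn}$ Hamiltonian cycles.
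\end{abstract}

\section{Introduction}

A cycle of a graph is \textit{Hamiltonian} if it visits all vertices. A \textit{surface} $\Sigma$ is a compact connected $2$-manifold without boundary, and its \textit{Euler genus} is $2-\chi(\Sigma)$. The \textit{face-width} of a graph $G$ embedded in $\Sigma$ is the least number of points in which a noncontractible closed curve meets $G$. Graphs whose face-width is large in terms of the genus are called \textit{locally planar}.

By a theorem of Tutte \cite{Tutte}, $4$-connected planar graphs are Hamiltonian. Thomas and Yu proved the same for $4$-connected projective planar graphs \cite{TY94} and for $5$-connected toroidal graphs \cite{TY97}. For Euler genus at least $3$, no bound on the face-width makes $4$-connectivity sufficient: a quadrangulation then has more faces than vertices, so placing a new vertex in each face gives a non-Hamiltonian triangulation. Confirming a conjecture of Thomassen, Yu \cite{Yu} showed that $5$-connected locally planar triangulations are Hamiltonian. Kawarabayashi \cite{Kaw} strengthened this to Hamiltonian-connectedness.

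The counting problem goes back to Hakimi, Schmeichel, and Thomassen \cite{HST}. Liu, Wang, and Yu \cite{LWY} proved that $4$-connected planar triangulations have $\Omega(n^2)$ Hamiltonian cycles, which is the correct order. For $5$-connected triangulations of the plane and the projective plane, Alahmadi, Aldred, and Thomassen \cite{AAT} obtained $2^{\Omega(n)}$, and Lo and Qian \cite{LQ} allowed a small linear number of $4$-cuts. For the torus, \cite{AAT} gives the same bound conditionally on a conjecture of Gr\"unbaum and Nash-Williams. For locally planar triangulations in general, the exponentially many cycles found in \cite{AAT} need not be Hamiltonian. This leaves the following question.

\begin{prob}\label{prob}
Does every $5$-connected triangulation of a fixed surface with sufficiently large face-width have exponentially many Hamiltonian cycles?
\end{prob}

We give a positive answer for all $5$-connected graphs, at a rate that does not depend on the surface.

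\begin{theo}\label{main}
There is an absolute constant $c>0$ such that every $5$-connected $n$-vertex graph embedded in a surface of Euler genus $g\ge1$ with face-width at least $(10^{15}g)^{3g+2}$ has at least $2^{cn}$ Hamiltonian cycles.
\end{theo}

These graphs have $O(n)$ edges, so the bound is best possible apart from the value of $c$. The example above shows that $5$ cannot be replaced by $4$. By a construction of Archdeacon, Hartsfield, and Little \cite{AHL}, the face-width must grow with $g$.

We start from the method of Liu, Wang, and Yu \cite{LWY}, which originates in \cite{AAT} and was developed in \cite{Lo,LY}. One chooses many vertices of small degree, so scattered that no small cut is affected by two of them. Deleting one edge at each then leaves a $4$-connected graph, and one counts the choices. It is remarked in \cite{LWY} that such methods might be combined with the Hamiltonicity theorems for the projective plane and the torus. On a general surface there is no such theorem to appeal to, since the graph that remains is neither $5$-connected nor a triangulation.

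We therefore use scattering a second time. We cut the surface open along a chain of discs, and cover each disc through a sequence of nested cycles. The fifth unit of connectivity is needed only near the places where these cycles are joined or where two discs come close. We arrange that no small cut is affected by two such places, or by one such place and a deleted edge. The only theorem on Hamiltonian or Tutte paths that we assume is the planar one of Thomassen \cite{Thomassen}.

Section 2 contains two lemmas on rerouting paths, and the selection of the scattered vertices. In Section 3 we study nested cycles. In Section 4 we show that a $4$-connected graph with a suitable chain of discs is Hamiltonian. In Section 5 we construct such chains after the deletion of edges, and prove Theorem~\ref{main}.

\medskip

We finish the introduction with our conventions. Throughout, $\Sigma$ has Euler genus $g\ge 1$, and discs are closed unless we say otherwise. A contractible simple closed curve bounds a unique disc and \textit{encloses} the interior of that disc. Hence two discs with disjoint boundaries are disjoint or nested, and a disc whose boundary lies in another disc lies in that disc. A \textit{cut graph} is a graph drawn in $\Sigma$ whose complement is an open disc. Equivalently, it is a connected graph whose cycle space maps isomorphically onto $H_1(\Sigma;\mathbb Z_2)$. No cycle of a cut graph lies in a disc.

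The \textit{neighbors} of a subgraph or vertex set are the vertices outside it that are adjacent to it. Two vertices are \textit{cofacial} if they lie on a common face. The \textit{distance} $d(x,y)$ is always measured in the graph in which cofacial vertices are adjacent. A curve is \textit{normal} if it meets the graph only in vertices, and its \textit{length} is the number of times it passes through a face. A face \textit{touches} a set if its closure meets the set. A path \textit{runs along} a face if it is a subwalk of a boundary walk of that face. We write $xPy$ for the part of a path $P$ from $x$ to $y$.

\section{Preliminaries}

We use Thomassen's theorem on Tutte paths in the following form.

\begin{lem}[Thomassen \cite{Thomassen}]\label{tutte}
Let $B$ be a $2$-connected plane graph with outer cycle $O$, let $a,b\in V(O)$ be distinct, and let $e\in E(O)$. Then there is an $a$--$b$ path $P$ through $e$ such that each component of $B-P$ has at most three neighbors, and has exactly two if it meets $O$.
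\end{lem}

The next lemma adapts the extension step used in \cite{Thomassen,TY94,Yu}. In applications, $Z$ is the set of vertices already covered and $Y$ is reserved for later use.

\begin{lem}\label{onepath}
Let $J$ be a graph drawn in $\Sigma$, let $Q$ be a path running along a face $\Phi$, and let $Y,Z$ be disjoint subsets of $V(J)\setminus V(Q)$. Let $J_0$ be the component of $J-(Y\cup Z)$ containing $Q$. Suppose that a disc $\Delta$ contains $J_0$ and all edges incident with it, and that no cycle of $J-Y$ in $\Delta$ with at most one vertex in $Z$ encloses $\Phi$ or a vertex of $Y\cup Z$. Then $J_0$ has a path $Q'$ with the same ends as $Q$ such that each component $K'$ of $J_0-Q'$ satisfies one of the following:
\begin{itemize}
\item[\textup{(i)}] $K'$ meets $Q$ and has exactly two neighbors in $J$, both on $Q'$.
\item[\textup{(ii)}] $K'$ misses $Q$ and has at most three neighbors in $J$.
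\item[\textup{(iii)}] $K'$ lies in a component of $J_0-Q$. If that component has $k$ neighbors in $Z$, then $K'$ has at most $k+2$ neighbors in $Z\cup V(Q')$, and at most $k+1$ when $k\ge2$.
\end{itemize}
\end{lem}

\begin{proof}
Consider a block $B$ of $J_0$ containing an edge of $Q$, and write $B\cap Q=aQb$. If $B$ is a single edge, we keep it. Otherwise let $O$ be the outer cycle of $B$ in $\Delta$. It does not enclose $\Phi$, so it consists of $aQb$ and a second $a$--$b$ path $U$. For $u\in V(B)$, let $T_u$ consist of $u$ and the components of $J_0-B$ attached at $u$. If $u\notin V(U)$, then $T_u$ and its incident edges lie in the disc bounded by $O$, so $T_u$ has no neighbor in $Y\cup Z$.

The inner vertices of $U$, if any, lie in one component $K$ of $J_0-Q$. Say that such a vertex $u$ \textit{sees} the neighbors of $T_u$ in $Z$. The vertices seen are exactly the $k$ neighbors of $K$ in $Z$. Suppose $k\ge2$. Traverse $U$ from $a$, and choose a seen vertex $z$ for which the last vertex $p$ seeing it comes as early as possible. Then no vertex after $p$ sees $z$.

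Let $z'$ be another seen vertex. We show that $z$ and $z'$ are not both seen before $p$. Suppose they are. Let $T'$ be the union of the $T_u$ over the inner vertices before $p$, and $T''$ the union over the other inner vertices. These connected sets are joined by three internally disjoint paths, through $z$, through $z'$, and through $aQb$. One of the three lies between the other two in $\Delta$. If it passes through $z$ or $z'$, then that vertex is enclosed by a cycle with only one vertex in $Z$. If it passes through $aQb$, then such a cycle encloses $\Phi$. Both are excluded. So on each side of $p$ at most $k-1$ vertices are seen.

Replace $aQb$ by a path from Lemma~\ref{tutte}, passing through $p$ when $p$ is defined. Do this in every block to obtain $Q'$. A component $K'$ that meets none of these blocks has one neighbor on $Q'$ and satisfies (iii). Any other $K'$ is the union of the $T_u$ over a component $L$ of $B-Q'$, for some block $B$. If $L$ misses $O$, then (ii) holds. By planarity, $L$ does not meet both $aQb$ and $U$. If it meets $aQb$, then (i) holds. If it meets $U$, then it has two neighbors in $B$, so it meets $U$ on only one side of $p$ when $p$ is defined. Thus (iii) holds.
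\end{proof}

\begin{lem}\label{manypaths}
Let $J$ be a graph drawn in $\Sigma$, let $P$ be a cycle of $J$, and let $Q_1,\dots,Q_q$ be disjoint paths in $J-P$. Call the components of $J-(P\cup Q_1\cup\dots\cup Q_q)$ \textup{pockets}. Assume the following.
\begin{itemize}
\item[\textup{(a)}] Each $Q_i$ runs along a face $\Phi_i$ that is incident with two vertices of $P$.
\item[\textup{(b)}] For each $i$, some disc $\Delta_i$ contains $Q_i$, the pockets adjacent to $Q_i$, and all edges incident with these, but does not contain $P\cup\Phi_i$.
\item[\textup{(c)}] Each pocket has at most two neighbors on $P$ and is adjacent to at most two of the $Q_i$.
\item[\textup{(d)}] Each nonempty set of vertices of a pocket has at least four neighbors in $J$, and at least five if the pocket is adjacent to two of the $Q_i$.
\end{itemize}
Then $J-P$ has disjoint paths $Q_i'$ with the same ends as the $Q_i$, such that each component of $J-(P\cup Q_1'\cup\dots\cup Q_q')$ has exactly two neighbors, meets exactly one $Q_i$, and lies with its incident edges in the corresponding $\Delta_i$.
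\end{lem}

\begin{proof}
For $i=1,\dots,q$ in turn, apply Lemma~\ref{onepath} to $Q_i$ with
\[Z=V(P\cup Q_1'\cup\dots\cup Q_{i-1}'),\qquad Y=V(Q_{i+1}\cup\dots\cup Q_q).\]
To verify its hypothesis on cycles, take the union of $P$, the paths just displayed, and all the faces $\Phi_j$. By (a), this set stays connected when any one vertex of $Z$ is removed. By (b), it has points outside $\Delta_i$. So no cycle in $\Delta_i$ that meets it in at most one vertex of $Z$ encloses any part of it.

Components of type (i) are not adjacent to later paths and never change again. Components of type (ii) would lie in pockets, and are excluded by (d). By induction, a component of type (iii) lies in a pocket and has at most $2+j$ neighbors on $P\cup Q_1'\cup\dots\cup Q'_i$, where $j$ of the paths $Q_1,\dots,Q_i$ are adjacent to that pocket. After the last step these are all its neighbors, so (c) and (d) show that no such component remains.
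\end{proof}

The following observation turns a small set of neighbors into a short curve.

\begin{lem}\label{trace}
Let $C$ be a simple closed curve that meets a plane graph only in vertices and whole edges. Let $K$ be a connected induced subgraph disjoint from $C$, and let $\beta$ be an arc of $C$ between two distinct consecutive neighbors $p,p'$ of $K$ on $C$. Then, on the side of $C$ containing $K$, there is a simple normal curve from $p$ to $p'$ that separates $K$ and its incident edges from $\beta$, and whose vertices are all neighbors of $K$.
\end{lem}

\begin{proof}
In the graph formed by $C$ and the edges incident with $K$, take the face on this side that is incident with $\beta$. Follow its boundary closely from $p$ to $p'$, passing through the neighbors of $K$ that occur on it. None of them occurs twice, since none is a cut vertex of this graph.
\end{proof}

We next recall a standard consequence of large face-width; see \cite[Section 5.5]{MT}. Let $G$ be $3$-connected with large face-width $w$. Its faces are bounded by cycles, and the faces at any vertex form a disc. Let $D$ be a vertex $u$, or a disc bounded by a cycle whose vertices are within distance $w/4$ of $u$. We allow this cycle to use one extra edge drawn in a face. Then $D$ and the faces touching it lie in a unique smallest disc $D^+$. Its boundary is a cycle of $G$ disjoint from $D$, and each edge of that cycle lies on a face touching $D$.

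We write $D^{+t}$ for the $t$-th iterate and put $\Delta(u,t)=\{u\}^{+t}$. The operation preserves inclusion. The disc $D^{+t}$ contains every vertex within distance $t$ of a vertex in $D$, and its boundary vertices are at distance exactly $t$ from $D$.

We can now select the scattered vertices. The lemma below extends to arbitrary faces the selection made for triangulations in \cite{AAT,Lo,LY,LWY}.

\begin{lem}\label{sites}
There is an absolute constant $c_0>0$ with the following property. Every graph $G$ as in Theorem~\ref{main} has a set $S$ of at least $c_0n$ vertices of degree at most $6$, no two of them cofacial, such that $G-F$ is $4$-connected whenever $F$ consists of at most one edge at each vertex of $S$.
\end{lem}

\begin{proof}
Call a face \textit{short} if its length is at most $6$, and \textit{long} otherwise. Call a vertex \textit{light} if it has degree at most $6$ and lies only on short faces, and \textit{heavy} if it has degree at least $10^8$. Let $\ell$ be the number of heavy vertices. Since $n$ is at least the face-width, Euler's formula gives $\ell+g\le 8n/10^8$.

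Put $\kappa(v)=1-\deg(v)/2+\sum_{f\ni v}1/|f|$, so that $\sum_v\kappa(v)=2-g$. Light vertices have $\kappa\le1/6$, and all others have $\kappa\le-1/42$. Hence at least $n/9$ vertices are light. Divide them into three classes. The class $A_2$ consists of those cofacial with at least two heavy vertices. The class $A_1$ consists of those cofacial with exactly one heavy vertex and with some non-heavy vertex that lies on a long face. The class $A_0$ consists of the rest.

At least $|A_2|/25$ vertices of $A_2$ are pairwise not cofacial. Through each of them draw a normal curve of length two joining two heavy vertices. These curves are internally disjoint. No three have the same ends, as otherwise four vertices would cut off the middle one. So $|A_2|\le150(\ell+g)$ by Euler's formula.

To bound $|A_1|$, let $a$ be heavy and write $\kappa(a)=1-\sum_{f\ni a}(1/2-1/|f|)$. A light vertex on a face of length $q\in\{4,5,6\}$ has $\kappa\le 1/q-1/6$, and $(q-1)(1/q-1/6)\le 1/2-1/q$. A light vertex that shares only triangles with $a$ shares two of them, and we charge $1/12$ to each. Each triangle at $a$ is then charged at most $1/2-1/3$. So the sum of $\kappa$ over $A_1$ and the heavy vertices is at most $\ell$. A vertex $x$ on a long face has $\kappa(x)\le(34-7\deg(x))/42\le-\deg(x)/210$, and is cofacial with at most $5\deg(x)$ light vertices. Consequently
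\[2-g\le (|A_0|+|A_2|)/6+\ell-|A_1|/1050 .\]
It follows that $176|A_0|\ge n/9-27450(\ell+g)$, so $|A_0|\ge n/2000$.

Say that two vertices of $A_0$ \textit{conflict} if they are joined by a sequence of at most three short faces in which consecutive faces share a non-heavy vertex. Each vertex conflicts with a bounded number of others. Choose $S\subseteq A_0$ greedily with no conflicts, and let $F$ be as in the statement. Each face of $G$ has at most one edge in $F$, so $G-F$ has at least half the face-width of $G$.

Suppose $G-F$ has a cut of size at most three. As its face-width is large, tracing the boundary of a component gives a contractible simple closed curve that has vertices on both sides and meets $G-F$ in just $j\le3$ vertices. This curve crosses $i\le j$ edges of $F$, and $i+j\ge5$ because $G$ is $5$-connected. So $j=3$ and $i\ge2$. Name its vertices $x_1,x_2,x_3$ so that it crosses edges at distinct $s_1,s_2\in S$ between $x_1,x_2$ and between $x_2,x_3$, respectively.

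Since $s_1$ and $s_2$ do not conflict, $x_2$ is heavy. By the definition of $A_0$, the vertices $x_1,x_3$ are then not heavy and lie only on short faces. If the curve crosses an edge of $F$ between $x_3$ and $x_1$, then the end of that edge in $S$ conflicts with $s_1$ or $s_2$. If it does not, then $x_1$ and $x_3$ are cofacial in $G$, and $s_1$ conflicts with $s_2$. Both cases contradict the choice of $S$.
\end{proof}

\section{Nested cycles}

In this section and the next, $G$ is a $4$-connected graph in $\Sigma$, and $X$ is a set of vertices that meets every component left by any $4$-cut. Thus a set of vertices that avoids $X$, and that together with its neighbors is not all of $V(G)$, has at least five neighbors if it is nonempty. The face-width is assumed large enough for all the discs $D^+$ below to exist.

A \textit{gate} is an extra edge drawn in a face, possibly parallel to an edge of $G$. A \textit{ring} is a pair $(D,e)$, where $e$ is a gate and $D$ is a disc with a vertex in its interior, bounded by a cycle $C$ of $G+e$ through $e$. Fix a ring and put $C'=\partial D^+$. Every edge of $C'$ lies on a face touching $D$. Therefore
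\begin{equation}\label{onefoot}
\text{no path of $G$ joins two vertices of $C'$ through the interior of $D^+$ while avoiding $D$.}
\end{equation}

Let $v_1,\dots,v_q$ be, in cyclic order, the vertices of $C'$ that have an edge inside $D^+$. The subpath $A_i$ of $C'$ from $v_i$ to $v_{i+1}$ lies on a single face $f_i$ of $G+e$ inside $D^+$. Starting at $v_i$, follow the boundaries of $f_{i-1}$ and $f_i$ inward until they first meet $C$, at $a_i$ and $b_i$ respectively. Call the resulting paths $L_i$ and $L_i'$. By \eqref{onefoot}, paths with different indices can meet only on $C$. By planarity, $a_1,b_1,\dots,a_q,b_q$ divide $C$, in this order, into $2q$ paths, some of which may be trivial. Let $I_i$ be the union of the three consecutive ones from $a_i$ to $b_{i+1}$.

By Menger's theorem there are four disjoint paths from $C$ to $C'$, and five if $G$ is $5$-connected. Such a path ending at $v_i$ starts between $a_i$ and $b_i$. Hence no $I_i$ is all of $C$, and at least four (respectively, five) of the $I_i$ have an edge. Call $i$ \textit{admissible} if $I_i$ has an edge and does not contain $e$. At most two of the $I_i$ contain $e$, so there are at least two (respectively, three) admissible indices.

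For admissible $i$, draw a new gate $e'=v_iv_{i+1}$ in $f_i$. The cycle $I_i\cup L_i\cup e'\cup L'_{i+1}$ bounds a disc $W$. We call $W$ a \textit{window}, with \textit{base} $I_i$, \textit{sides} $L_i,L'_{i+1}$, and \textit{corners} $a_i,v_i,v_{i+1},b_{i+1}$. Only its corners are incident with edges outside $W\cup D$. Deleting $e$ and the edges and inner vertices of the base from $C$ leaves two paths, possibly trivial, which we call the \textit{runs}. Replacing $A_i$ by $e'$ in $C'$ gives a cycle that bounds a disc $D'$ with $D\cup W\subseteq D'\subseteq D^+$. The ring $(D',e')$ is a \textit{successor} of $(D,e)$.

\begin{lem}\label{window}
With this notation, the following statements hold.
\begin{itemize}
\item[\textup{(i)}] For each $y\in V(C')$ there are an admissible $i$ and a subpath of $C'$ containing $y$ and $A_i$, such that all vertices of this subpath and of the sides of the window are within distance $10$ of $y$.
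\item[\textup{(ii)}] If $G$ is $5$-connected, then any two vertices in $D^+$ lie in the disc of some successor.
\item[\textup{(iii)}] Each window contains a path through its gate that joins the ends of its base, such that every component of the rest of the window meets the base and has exactly two neighbors in the window.
\end{itemize}
\end{lem}

\begin{proof}
For (i), start at an index $j$ with $y\in V(A_j)$ and advance to the first admissible index. We meet at most three indices $k$ for which $I_k$ has an edge, and the vertices of each such $A_k$ are pairwise cofacial. The other indices met form at most three intervals. Within one interval all the $I_k$ are the same vertex, which lies on all the corresponding $f_k$. So the subpath traversed stays within distance $3+3\cdot2$ of $y$. The sides add at most one.

For (ii), each of the two vertices is an inner vertex of at most one $A_i$, and three indices are admissible.

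For (iii), the graph drawn in the window is $2$-connected, since its faces are bounded by cycles. Apply Lemma~\ref{tutte}. A component missing the base would have at most three neighbors in $G$, which is impossible.
\end{proof}

A \textit{tower} with \textit{center} $u$ is a sequence of rings $(D_1,e_1),\dots,(D_k,e_k)$, each a successor of the one before. Here $\partial D_1$ arises from $\partial\Delta(u,1)$ by replacing the subpath between two consecutive neighbors of $u$ by a gate $e_1$ inside $\Delta(u,1)$. Each vertex of $\partial D_j$ is joined to $u$ by a normal curve in $D_j$ of length at most $j$. The part of $D_j^+$ omitted from $D_{j+1}$ is a face of $G+e_{j+1}$ incident with $e_{j+1}$, and admissibility keeps the next gate out of that face. So $D_j^+\subseteq D_{j+2}$, also for $D_0=\{u\}$. Hence
\begin{equation}\label{speed}
\Delta(u,\lfloor j/2\rfloor)\subseteq D_j\subseteq\Delta(u,j).
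\end{equation}

A \textit{bay} of a ring $(D,e)$ is a disc whose interior is disjoint from $D$ and whose boundary consists of a subpath of $\partial D$ containing $e$ and a normal curve with at most four vertices, called its \textit{mouth}. The ring is \textit{safe} if no bay contains a vertex of $X$.

\begin{lem}\label{fill}
Let $(D_1,e_1),\dots,(D_k,e_k)$ be a tower whose first $k-1$ rings are safe, and let $\Delta$ be a disc containing $D_k$. Let $P$ be a cycle through $e_k$, made of edges of $G$ and noncrossing gates, that avoids the interior of $D_k$ and is not contained in $\Delta$. Let $U$ be a set of vertices that avoids $P$ and the interior of $D_k$ and contains $V(\partial D_k)\setminus V(P)$. Suppose that all edges incident with $U$ lie in $\Delta$, and that each component of $G[U]$ has at most two neighbors outside the interior of $D_k$, all on $P$. Then the ends of $e_k$ are joined by a path of $G$ whose inner vertices are exactly the vertices in $U$ and in the interior of $D_k$.
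\end{lem}

\begin{proof}
We use induction on $k$. If $k=1$, then a component of $G[U]$ would have at most three neighbors. So $U=\emptyset$, and the path through the center will do.

Let $k>1$, put $D=D_{k-1}$, and let $W$ be the window with gate $e_k$. Form a graph from $P$ and all edges of $G$ outside the interior of $D$ that have an end in $U$ or in the interior of $D_k$. Delete from it everything in $W$ except the corners and the gate, and call the result $J$.

We apply Lemma~\ref{manypaths} to $J$, $P$, and the two runs. They run along the face containing the interiors of $D$ and $W$, and this face is incident with both ends of $e_k$. So (a) holds, and (b) holds with $\Delta$. By \eqref{onefoot}, each component of the part of $G$ strictly between $\partial D$ and $\partial D_k$ has at most one neighbor on $\partial D_k$. This gives (c).

For (d), let $K$ be a pocket adjacent to both runs. Its neighbors divide $\partial D$ into arcs, one of which, say $\beta$, contains the base of $W$. The connected set $P\cup W$ misses $K$ and leaves $\Delta$. So $\beta$ lies on the outer face of the graph in $\Delta$ formed by $\partial D$ and the edges incident with $K$. The complementary arc meets both runs and hence contains $e_{k-1}$. By Lemma~\ref{trace}, $K$ lies in a bay. It therefore avoids $X$, and (d) follows.

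Take the union of $P$, the two new paths, the gate $e_{k-1}$, and the path from Lemma~\ref{window}(iii), and remove $e_k$. This is a cycle through $e_{k-1}$. Together with the vertices of $J$ and $W$ that it misses, it satisfies the hypotheses for $k-1$. Induction completes the proof.
\end{proof}

\section{Chains of discs}

A \textit{bead} is a disc $D_k^+$, where $(D_k,e_k)$ is the last ring of a tower of safe rings. A \textit{string} is a curve through a single face that joins boundary vertices of two beads and otherwise avoids all beads. Those two beads are then \textit{adjacent}. A \textit{necklace of radius $r$} consists of disjoint beads $B_1,\dots,B_m$, with centers $u_1,\dots,u_m$, and disjoint strings, subject to the following conditions.
\begin{itemize}
\item[(N1)] Contracting each bead to a point turns the strings into a cut graph $N$ that is simple, has no triangle, and has minimum degree at least two.
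\item[(N2)] Distinct nonadjacent beads are at distance at least $100$.
\item[(N3)] All vertices of $\partial B_i$ are within distance $r$ of $u_i$, and each vertex of $X$ in $\Delta_i:=\Delta(u_i,5r)$ lies in the interior of some bead.
\end{itemize}

\begin{lem}\label{necklace}
If $G$ has a necklace of radius $r\ge100$ and face-width at least $100r$, then $G$ is Hamiltonian.
\end{lem}

\begin{proof}
We first add a ring and a window to each bead, away from the other beads. We then find a cycle through the gates of all these windows, and finally extend it into the beads.

\begin{claim}\label{c1}
The disc $B_j^{+50}$ misses every bead that is neither $B_j$ nor adjacent to it. Its boundary meets every bead adjacent to $B_j$.
\end{claim}

\begin{proof}
By (N2), a nonadjacent bead that meets this disc lies in its interior. The same then holds for all beads in its component of the graph obtained from $N$ by deleting $B_j$ and the neighbors of $B_j$. As $N$ has minimum degree at least two, this component and the deleted beads contain a cycle of $N$. That cycle lies in $\Delta_j$, a contradiction.

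A bead adjacent to $B_j$ has a boundary vertex in $B_j^+$. It also has a string to a bead outside $B_j^{+50}$. This gives the second statement.
\end{proof}

Fix $i$ and a bead $B_j$ adjacent to $B_i$. Let $\Lambda_i$ be a minimal subpath of $\partial B_j^{+50}$ from $B_i$ to another bead. That bead is not adjacent to $B_i$, and $\Lambda_i$ is at distance at least $50$ from every bead adjacent to $B_i$.

Apply Lemma~\ref{window}(i) at the first vertex of $\Lambda_i$ to extend the tower of $B_i$ by one more ring. From now on we denote this ring by $(D_i,e_i)$, so that $D_i\subseteq B_i\subseteq D_i^+$. By Claim~\ref{c1}, $\Lambda_i$ has a vertex on $\partial D_i^+$. Apply Lemma~\ref{window}(i) there to obtain a window $W_i$ of $(D_i,e_i)$, with gate $h_i$.

Let $E_i^0$ consist of $e_i$, $h_i$, and the sides of $W_i$. Let $E_i$ be the union of $E_i^0$, $\Lambda_i$, and the two subpaths supplied by Lemma~\ref{window}(i). If $\Lambda_i$ ends in $B_k\setminus D_k$, we also prolong it along $\partial B_k$ to an end of $e_k$. Then $E_i$ is connected, avoids the interiors of all the $D_k$, and meets the discs $D_k$ of two nonadjacent beads. It is at distance at least $40$ from all beads adjacent to $B_i$. The set $E_i^0$ is at distance at least $40$ from all beads other than $B_i$.

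In particular, all strings end on the discs $D_i$. Remove the interiors of these discs and cut along the strings. By (N1), we obtain a disc $\Omega$. The boundary of $W_i$ misses the other beads, and by Claim~\ref{c1} the disc $W_i\subseteq B_i^+$ contains none of them. So the windows are disjoint discs in $\Omega$ with their bases on $\partial\Omega$.

A \textit{crosscut} is a simple curve through the interior of $\Omega$ that joins two vertices on $\partial\Omega$ and meets $G$ and the gates in at most six points, all of them vertices.

\begin{claim}\label{c2}
Let $\mu$ be a crosscut with ends on $D_i$ and $D_j$. Then $i=j$, or $B_i$ and $B_j$ are adjacent. One of the two discs into which $\mu$ divides $\Omega$, called its \textup{cap}, lies in $\Delta_i\cap\Delta_j$ and meets $\partial\Omega$ in a subpath of $\partial D_i$ if $i=j$, and in subpaths of $\partial D_i$ and $\partial D_j$ joined by a string if $i\ne j$. If the cap meets $E_k^0$, then $i=j=k$.
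\end{claim}

\begin{proof}
The first assertion follows from (N2). Contract each $D_k$ to a point. Then $\mu$, together with the string from $D_i$ to $D_j$ if $i\ne j$, becomes a simple closed curve. It is contractible because it comes from $\Delta_i$. It encloses no part of $N$, since otherwise $N$ would have a vertex of degree one or a cycle in a disc. The disc it bounds gives the cap. The boundary of the cap lies in $\Delta_i\cap\Delta_j$, and hence so does the cap.

Suppose that $i,j,k$ are not all equal. If $B_i$ or $B_j$ is adjacent to $B_k$, then $\mu$ misses $E_k$. The set $E_k$ is not contained in the cap, as it meets the discs of two nonadjacent beads. So it misses the cap. Otherwise neither $B_i$ nor $B_j$ is equal or adjacent to $B_k$. Then $\mu$ misses $E_k^0$, and each component of $E_k^0$ meets $D_k$. So again $E_k^0$ misses the cap.
\end{proof}

Let $G_0$ be obtained from $G$ by adding $h_1,\dots,h_m$ and deleting all vertices in $D_1\cup\dots\cup D_m$.

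\begin{claim}\label{c3}
The gates $h_1,\dots,h_m$ lie in one block $H$ of $G_0$.
\end{claim}

\begin{proof}
Let $H$ be the block containing $h_1$, and suppose that a component $K$ of $G_0-H$ contains an end of another gate. Then $K$ has at most one neighbor in $H$, and so at least three on $\partial\Omega$. It misses $W_1$. Lemma~\ref{trace} gives a crosscut $\mu$ with at most one inner vertex that separates $K$ from $W_1$. Whichever side is the cap, it contains an end of some $h_k$ that is not on $\mu$. By Claim~\ref{c2}, both ends of $\mu$ lie on $D_k$.

The cycle $\partial D_k^+$ passes through that end of $h_k$, misses $D_k$, and meets $\mu$ at most once. So it lies in the cap and bounds a disc there. This is impossible, since the disc it bounds contains $D_k$.
\end{proof}

By \eqref{onefoot}, the only edge of $H$ in $W_i$ is $h_i$. Hence all the $h_i$ lie on the outer cycle $C^*$ of $H$ in $\Omega$. By connectivity, all of $G$ inside $C^*$ belongs to $H$.

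\begin{claim}\label{c4}
$H$ has a cycle $P$ through $h_1,\dots,h_m$ such that each component of $H-P$ has exactly two neighbors in $H$.
\end{claim}

\begin{proof}
Deleting the gates from $C^*$ leaves paths $Q_1,\dots,Q_m$, in cyclic order. Apply Lemma~\ref{onepath} to $Q_m$ in $H$, with $Z=\emptyset$ and $Y=V(Q_1\cup\dots\cup Q_{m-1})$. There is no component of type (ii). Delete those of type (i), and close the new path $Q_m'$ to a cycle by an edge drawn just outside $Q_m$. We wish to apply Lemma~\ref{manypaths} to this cycle and $Q_1,\dots,Q_{m-1}$. Conditions (a) and (b) hold with the outer face and the disc bounded by $C^*$. Each pocket has at most two neighbors on $Q_m'$.

Let $K$ be a pocket adjacent to at least two of $Q_1,\dots,Q_{m-1}$, and let $p,p'$ be its first and last neighbors along these paths. Apply Lemma~\ref{trace}, with $C^*$ pushed slightly outward along $Q_m$. We obtain a $p$--$p'$ curve with at most four vertices that separates $K$ from the side containing $Q_m$.

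Consider the face outside $C^*$ at an edge of some $Q_i$. It has a vertex on $\partial\Omega$, since otherwise its boundary cycle would belong to the block $H$. So we can extend our curve at both ends, through one face each, to a crosscut. The two extensions are disjoint because windows separate them. The side of this crosscut away from $K$ contains the two windows at the ends of $Q_m$. By Claim~\ref{c2}, the cap is the other side and contains at most one gate $h_k$. Thus $K$ is adjacent to only two of the paths, and by (N3) it avoids $X$. This verifies (c) and (d). The paths $Q_1',\dots,Q_m'$ and the gates form the required cycle.
\end{proof}

Now form $J$ from $G$ by adding the $h_i$, deleting everything in the interiors of the $D_i$, and deleting everything in each $W_i$ except its corners and gate. We apply Lemma~\ref{manypaths} to $J$, $P$, and the $2m$ runs of the rings $(D_i,e_i)$. Condition (a) holds as in Lemma~\ref{fill}. No $\Delta_i$ contains $P$, as otherwise $\Delta(u_i,8r)$ would contain the whole necklace.

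A pocket $K$ is a component of $G_0-P$ outside the windows. By Claim~\ref{c4}, and since $H$ is a block, $K$ has at most two neighbors on $P$. So it has at least two on $\partial\Omega$. The union of $P$ and the windows is connected and misses $K$, so all the bases lie in a single arc $\beta$ between consecutive neighbors of $K$. Lemma~\ref{trace} gives a crosscut separating $K$ from $\beta$. As $\beta$ meets every $D_i$, the cap contains $K$ and its incident edges. Hence $K$ avoids $X$, and (b) and (d) hold.

If both ends of the crosscut lie on the same $D_i$, then $K$ is adjacent to at most the two runs of that ring. If they lie on different discs $D_i$ and $D_j$, then the cap misses $E_i^0$ and $E_j^0$, so it meets at most one run of each. This proves (c).

Combine $P$ with the new paths, the gates $e_i$, and the paths from Lemma~\ref{window}(iii), and remove the $h_i$. We obtain a cycle through all the $e_i$. Outside the interiors of the $D_i$, each component that it misses has two neighbors, meets exactly one $\partial D_i$, and lies with its incident edges in the corresponding $\Delta_i$. Applying Lemma~\ref{fill} to each tower in turn gives a Hamiltonian cycle of $G$.
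\end{proof}

\section{Exponential bound}

Let $G$ be as in Theorem~\ref{main}, with face-width $w$. The \textit{radial graph} of $G$ has a vertex for each vertex and each face of $G$, and an edge for each incidence between them. Give its edges length $1/2$, so that its metric extends $d$. Let $M$ be a shortest cut graph contained in the radial graph; such cut graphs were studied in \cite{EH}. Write $d_M$ for distance within $M$.

The graph $M$ has minimum degree at least two and cycle rank $g$. Let $V_0$ be its set of vertices of degree at least three, or an arbitrary single vertex if $M$ is a cycle. Then $V_0$ divides $M$ into at most $3g$ paths, possibly closed, which we call \textit{threads}.

\begin{lem}\label{exchange}
Let $\pi$ be a path in the radial graph that joins distinct $x,y\in V(M)$ and has no edge or inner vertex in $M$. Then $M$ has an $x$--$y$ path in which every subpath with no inner vertex in $V_0$ is at most as long as $\pi$.
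\end{lem}

\begin{proof}
The graph $M\cup\pi$ has two faces, both open discs. The edges incident with both faces form a subgraph with even degrees that contains $\pi$. So they include an $x$--$y$ path in $M$. Deleting from $M\cup\pi$ the edges and inner vertices of a subpath as in the statement leaves a cut graph. The minimality of $M$ gives the result.
\end{proof}

Put $\theta=10^4$, and let $t$ be an integer with $10^4\le t\le w/(10\theta)$. A \textit{core system of scale $t$} is a family of disjoint subtrees of $M$, called \textit{cores}, with the following three properties. The cores cover $V_0$. Each core $T$ contains a vertex $z_T$ of $G$ and lies within $d_M$-distance $t$ of it. The remaining edges of $M$ form paths between cores, called \textit{arms}, each of length at least $\theta t$.

The next lemma allows edges to be deleted close to the cores and far from $M$.

\begin{lem}\label{robust}
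Fix a core system of scale $t$. Let $F\subseteq E(G)$ contain at most one edge of each face, and suppose that $G'=G-F$ is $4$-connected. Suppose that each end of an edge of $F$ lies in $\Delta(z_T,t)$ for some core $T$, or lies outside $\Delta(x,\theta t)$ for all $x\in V(M)\cap V(G)$. Then $G'$ is Hamiltonian.
\end{lem}

\begin{proof}
Let $X$ be the set of ends of the edges of $F$. As $G$ is $5$-connected, $G'$ and $X$ satisfy the assumptions of Sections 3 and 4. We construct a necklace in $G'$. The symbols $d$ and $\Delta(\cdot,\cdot)$ continue to refer to $G$. The distance $d'$ of $G'$ satisfies $d'\le d\le2d'$, and $G'$ has face-width at least $w/2$.

For $x\in V(M)$, let $\rho(x)$ be the $d_M$-distance from $x$ to the nearest core. We begin with four facts.
\begin{itemize}
\item[(F1)] $d(x,y)\ge\min\{\rho(x),d_M(x,y)\}$ for all $x,y\in V(M)$.
\end{itemize}
Suppose a shortest radial $x$--$y$ path is shorter than $\rho(x)$. Let $x=x_0,x_1,\dots$ be its vertices in $M$. If $d_M(x,x_i)=d(x,x_i)$, then $\rho(x_i)>d(x_i,x_{i+1})$. So either $x_ix_{i+1}$ is an edge of $M$, or the path given by Lemma~\ref{exchange} cannot reach $V_0$. In both cases $d_M(x_i,x_{i+1})=d(x_i,x_{i+1})$, and (F1) follows by induction.
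\begin{itemize}
\item[(F2)] Distinct cores are at distance at least $\theta t/4$.
\end{itemize}
By (F1), a shorter path between them meets $M$ only at vertices with $\rho<\theta t/4$. Two consecutive such vertices have different nearest cores. Every path in $M$ between these two contains a part of an arm of length at least $\theta t/2$, contrary to Lemma~\ref{exchange}.
\begin{itemize}
\item[(F3)] Let $x\in V(M)\cap V(G)$. If $r<\rho(x)$ and $r\le2000t$, then $M\cap\Delta(x,r)$ lies within $d_M$-distance $r$ of $x$. If $r\le200t$, then $M\cap\Delta(z_T,r)$ lies within $d_M$-distance $r$ of $T$.
\end{itemize}
By (F1) and (F2), $M$ meets the boundary of the disc only in the subtree described. Since $M$ has no vertex of degree one and no cycle in a disc, any other point of $M$ in the disc lies on a path in the disc with both ends in that subtree. This would give a cycle of $M$ in a slightly larger disc, a contradiction.
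\begin{itemize}
\item[(F4)] If $x\in V(M)\cap V(G)$, $r+t<\rho(x)$, and $r\le2000t$, then $\Delta(x,r)$ avoids $X$.
\end{itemize}
Indeed, $\Delta(x,r)$ and $\Delta(z_T,t)$ have disjoint boundaries by (F1), and they are not nested by (F3).

\medskip

\textit{Step} 1. \textit{For each core $T$, the graph $G'$ has a bead $B_T$ with $\Delta(z_T,3t)\subseteq B_T\subseteq\Delta(z_T,200t)$.}

On an arm at $T$, choose $u\in V(G)$ with $30t\le d_M(u,T)<30t+1$. Let $L$ be the part of that arm that starts at $u$, leads away from $T$, and has length $1000t$. By (F4), the graphs $G$ and $G'$ agree along $L$.

We build a tower $(D_j,e_j)$, $1\le j\le70t$, in $G'$ with center $u$. Whatever choices are made, all the $D_j^+$ and all bays lie in $\Delta(z_T,200t)$. By (F3), they miss the far end of $L$. Choose the first ring arbitrarily. For $j\ge2$, let $y_j$ be the last vertex of $L$ on $\partial D_{j-1}^+$, and choose $(D_j,e_j)$ by Lemma~\ref{window}(i) at $y_j$. By \eqref{speed}, the disc $B_T=D_{70t}^+$ contains $\Delta(u,35t)$, and hence $\Delta(z_T,3t)$. It remains to show that the rings are safe. For $j=1$ this follows from (F4).

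Let $j\ge2$, and let $Y$ be a bay of $(D_j,e_j)$ with mouth $\mu$. We claim that some $y\in V(G)$ on $L$, not before $y_j$, is within $d'$-distance $13$ of every vertex of $\mu$. If $\mu$ meets the subpath supplied by Lemma~\ref{window}(i), take $y=y_j$. Otherwise that subpath lies in $Y$, since it contains the ends of $e_j$. Then $y_j\in Y$. After $y_j$ the path $L$ avoids $D_j$, so it must leave $Y$ through $\mu$, and we take $y$ at or next to the crossing.

Put $\lambda=d_M(u,y)$. By \eqref{speed}, $\lambda\ge\lfloor j/2\rfloor$. By (F4), the disc $\Delta=\Delta(y,\lambda+28t)$ avoids $X$, so $G$ and $G'$ agree on it. A normal curve of $G'$ from $u$ to $y$ that leaves $\Delta$ therefore has length at least
\[28t+(\lambda+28t)>j+13 .\]
Each end of $\mu$ is joined to $u$ by a normal curve in $D_j$ of length at most $j$. By the inequality, these two curves lie in $\Delta$, and so does $\mu$. Their union contains a simple closed curve, made of $\mu$ and an arc in $D_j$, whose disc contains $Y$. Hence $Y\subseteq\Delta$, and the ring is safe.

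\medskip

\textit{Step} 2. \textit{We join the beads $B_T$ by beads along the arms.}

Starting from the middle of an arm, walk in each direction until the first vertex of $G$ at distance $401$ from some $\partial B_T$. Call the two vertices reached $x$ and $x'$. By (F1)--(F3) and Step 1, they exist and have $\rho\le201t$, and each is at distance $401$ from the bead of the core at its own end. The part of the arm between them misses all the $B_T$ and has $\rho>2t$.

Make $x$ and $x'$ centers of radius $400$. The vertices of $G$ between them at $d_M$-distance more than $400$ from both can be divided into consecutive groups of $201$ or $203$, as there are more than $200\cdot202$ of them. Make the middle vertex of each group a center, of radius $100$ or $101$ respectively.

For a center $v$ of radius $r$, fix two radial paths of length $r+1$ starting at $v$. They follow the arm in its two directions, except that at $x$ and $x'$ the one toward the core is replaced by a shortest path to $\partial B_T$. Build a tower in $G$ with center $v$ and $r-1$ rings, so that its $j$-th disc contains the $j$-th vertex of $G$ after $v$ on both paths. This is possible for $j=1$ since $\deg(v)\ge5$, and for larger $j$ by Lemma~\ref{window}(ii). By (F4), $\Delta(v,r+6)$ avoids $X$, so this is also a tower of safe rings in $G'$. Its bead lies in $\Delta(v,r)$ and contains the $r$-th vertex of $G$ on both paths.

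\medskip

\textit{Step} 3. \textit{These beads form a necklace of radius $100t$ in $G'$.}

By (F1)--(F3) and the choice of $x$ and $x'$, the discs $B_T$ and $\Delta(v,r)$ have pairwise disjoint boundaries and are not nested. So the beads are disjoint. The last faces of the paths fixed in Step 2 provide one string between each two consecutive beads.

The resulting graph $N$ is, up to subdivision, the graph $M$ with its cores contracted. Each arm carries many beads, so $N$ is simple and has no triangle. Between consecutive centers chosen in Step 2, a cycle of $M$ and the corresponding cycle of the necklace stay in a common disc. The two cycles are therefore homotopic, and $N$ is a cut graph. This proves (N1).

By (F1), nonadjacent beads from Step 2 are at $d$-distance at least $200$. A bead of radius $100$ or $101$ is at $d$-distance at least $300$ from each $B_T$. All other nonadjacent pairs are much farther apart, by (F2). Since $d\le2d'$, we obtain (N2).

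Finally, each center $v$ lies on $M$, and the disc of radius $500t$ around it in $G'$ lies in $\Delta(v,1000t)$. A vertex of $X$ in this disc lies in some $\Delta(z_T,t)$, and hence in the interior of $B_T$. So (N3) holds, and $G'$ is Hamiltonian by Lemma~\ref{necklace}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $S$ be given by Lemma~\ref{sites}. We divide $S$ into $2\theta+3$ classes and find a core system suited to each.

Put $q=10^{15}g$. There are at most $3g$ threads, so for some $s\in\{q,q^2,\dots,q^{3g+1}\}$ no thread has length in $(s,qs]$. Consider the components of the subgraph of $M$ formed by $V_0$ and the threads of length at most $s$. They are trees, since every cycle of $M$ has length at least $w\ge qs$. Add an incident edge of $M$ to any of them that contains no vertex of $G$, and call the resulting trees \textit{clusters}. Put
\[t_1=4gs,\qquad t_2=3\theta t_1,\qquad t_3=2\theta t_2 .\]
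Then $10\theta t_3\le qs\le w$.

The first class consists of the vertices of $S$ that lie outside $\Delta(x,\theta t_1+1)$ for all $x\in V(M)\cap V(G)$. For it we use the clusters as cores, with scale $t_1$.

Assign every other $v\in S$ to a vertex $x_v\in V(M)\cap V(G)$ with $v\in\Delta(x_v,\theta t_1+1)$. Then $v$ and its neighbors lie in $\Delta(x_v,t_2/2)$. The second class consists of those $v$ for which $x_v$ is within $d_M$-distance $(\theta+1)t_2$ of a cluster. For it we use as cores the neighborhoods of this radius of the clusters in $M$, with scale $t_3$.

Divide what remains of each thread into consecutive paths of length $t_2/2$, the last possibly shorter, and number them in order. For each residue modulo $2\theta+1$, form a class from the remaining $v$ for which $x_v$ lies on a path with that residue, breaking ties arbitrarily. For this class we use those paths and the clusters as cores, with scale $t_2$.

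Some class $S'$ has at least $c_0n/(2\theta+3)$ vertices. Let $F$ consist of one edge at each vertex of $S'$. By Lemma~\ref{sites} and the choice of the core system, Lemma~\ref{robust} applies, so $G-F$ is Hamiltonian. There are $\prod_{v\in S'}\deg(v)$ choices of $F$, and a given Hamiltonian cycle of $G$ avoids $\prod_{v\in S'}(\deg(v)-2)$ of them. Hence the number of Hamiltonian cycles of $G$ is at least
\[\prod_{v\in S'}\frac{\deg(v)}{\deg(v)-2}\ \ge\ (3/2)^{|S'|}\ \ge\ 2^{cn},\]
where $c=c_0\log_2(3/2)/(2\theta+3)$.
\end{proof}

\end{document}
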